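\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\title[Finiteness of unitary $(0,2)$ L.G. models]{Finiteness of unitary $(0,2)$ Landau-Ginzburg models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\maketitle
\scriptsize
\noindent $\mathrm{ABSTRACT.}$
The $(0,2)$ Landau-Ginzburg models which have a given central charge and obey the unitarity bounds, including those in the twisted sectors, form a finite and effectively computable list of families.
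This extends a theorem of Kreuzer and Skarke on $(2,2)$ models, and answers a question of Bertolini, Melnikov and Plesser and of Gholson and Melnikov.

\normalsize
\section{\bf Introduction}

A $(0,2)$ Landau-Ginzburg model is given by weighted homogeneous polynomials $J_1,...,J_N$ in $n$ variables whose only common zero is the origin.
The weights and the degrees are called its charges, and they determine two central charges $c$ and $\bar c$.
These models are a basic source of superconformal field theories and of heterotic string vacua (cf. \cite{DK,KM,BMP}).
The $(2,2)$ models are those in which the $J_a$ are the partial derivatives of one polynomial.
In \cite{KS}, Kreuzer and Skarke show that the $(2,2)$ models of fixed central charge form finitely many families.
This led to the list of $10839$ families with $c=9$ in \cite{KS2,KlS}.

Bertolini, Melnikov and Plesser ask for a $(0,2)$ version of this theorem in \cite[Sections 2 and 6]{BMP}.
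The strongest result we know of is due to Gholson and Melnikov \cite{GM}, who classify the theories with $c=\bar c<3$.
They note in \cite[Section 1]{GM} that for general fixed $c,\bar c$, neither finiteness nor a method of enumeration is known.
We obtain both.

The question concerns models which flow to a unitary theory without accidental symmetries, so that $c$ and $\bar c$ are the actual central charges.
We use only some explicit inequalities that this imposes on the charges, and we call a model \emph{unitary} if it satisfies them (Definition \ref{unitary}).
They consist of the bounds of \cite{BMP}, together with the usual bounds on energy and R-charge applied to the vacua of the twisted sectors.
The physical reason for them is recalled in Remark \ref{physics}, and no physics enters the proofs.

\begin{thm}\label{main}
For every real number $c$, the unitary $(0,2)$ Landau-Ginzburg models with left central charge $c$ form finitely many families.
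The values of $c$ which occur form a well-ordered subset of $\bQ$.
\end{thm}

Here $n$, $N$ and $\bar c$ are not fixed in advance.
Every $(2,2)$ model is unitary (Proposition \ref{22}), so Theorem \ref{main} contains the finiteness theorem of \cite{KS}.
The twisted sectors cannot be left out.
Example \ref{pell} gives infinitely many families with $c=\bar c=9$ which satisfy all the charge bounds listed in \cite[(2.17)]{BMP} and \cite[(2.21)]{GM}.

Both parts of Theorem \ref{main} are effective.

\begin{thm}\label{bound}
Let $c_0$ be a positive rational number with denominator $b$, and put
\[L:=\lceil 3c_0\rceil+3,\qquad \Omega:=(2bL)^{(40L)^{2L+1}}.\]
If a unitary model satisfies $c_0\le c<c_0+1/\Omega$, then $c=c_0$, $n+N\le 8c_0/3$, and its charges have a common denominator at most $\Omega$.
\end{thm}

Thus the families with given $c$ can be listed by a finite, though impractical, computation.
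A doubly exponential dependence on $c$ is unavoidable (see Remark \ref{algorithm}).

As an application, consider the heterotic Landau-Ginzburg vacua of Distler and Kachru \cite{DK} with gauge group $E_6$, $SO(10)$ or $SU(5)$.
They are the canonical cyclic orbifolds of models with $\bar c=9$ and $c=9$, $10$ or $11$.
By Theorem \ref{main}, the unitary ones form finitely many families.
The elliptic genus of such an orbifold depends only on the charges \cite{KM}, so the net number of generations is bounded in this class of vacua.

The proof views $c$ as the maximum of a periodic, piecewise quadratic function on the line spanned by the charges.
We replace this line by a rational subspace of bounded height in which it is almost dense modulo the integers.
This is a quantitative form of the limit argument for closed subgroups of a torus due to Lawrence \cite{Lawrence} (see also \cite{Borisov}).
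If the charges had a large denominator, there would be a whole segment of maxima, and we follow it until a coordinate becomes $0$ or $1$.
The first case adapts the sandwich argument of Johnson and Koll\'ar \cite{JK}, in the form given by Chen \cite{Chen} for several equations:
the weights which decrease are not small, so the monomials on their coordinate stratum have bounded exponents.
The second case is excluded by playing the bounds on energy and on R-charge against each other.

\section{\bf Preliminaries and notations}

For $x\in\bR$, let $\{x\}=x-\fl{x}$, let $\|x\|$ be the distance from $x$ to $\bZ$, and put
\[\varphi(x):=\{x\}(1-\{x\}),\qquad B(x):=\tfrac16-\varphi(x).\]
The function $B$ is even, periodic and $1$-Lipschitz.
The \emph{denominator} of a rational vector is the least common denominator of its entries.
We write $\fm$ for the ideal $(x_1,...,x_n)$ of $\bC[x_1,...,x_n]$, where $n\ge1$.

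\begin{defn}\label{model}
Let $q_1,...,q_n,d_1,...,d_N$ be positive real numbers with
\begin{equation}\label{norm}
\sum_{a=1}^N d_a(1-d_a)=\sum_{i=1}^n q_i(1-q_i).
\end{equation}
A \emph{$(0,2)$ Landau-Ginzburg model}, or simply a \emph{model}, with these \emph{charges} is a tuple $J_1,...,J_N\in\fm^2$ whose only common zero is the origin,
and in which $J_a$ is homogeneous of degree $d_a$ for the weights $\deg x_i=q_i$.
We allow $J_a=0$ only if $d_a=1$.
The right and left \emph{central charges} are
\[\bar c:=3\sum_{i}(1-q_i)-3\sum_{a}(1-d_a),\qquad c:=\bar c+N-n.\]
A \emph{family} consists of all models with the same charges, up to order.
\end{defn}

This is the class of models considered in \cite{BMP,GM}, where $-d_a$ is written $Q_A$.
Equation (\ref{norm}) fixes the scale of the grading, and the condition $J_a\in\fm^2$ excludes mass terms.

We say that $s\in\bR$ is \emph{regular} if none of the numbers $sq_i,sd_a$ is an integer. For regular $s$, put
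\begin{align*}
E(s)&:=\tfrac12\sum_a B(sd_a)-\tfrac12\sum_i B(sq_i),\\
\bar q(s)&:=\sum_a(1-d_a)\big(\{sd_a\}-\tfrac12\big)-\sum_i(1-q_i)\big(\{sq_i\}-\tfrac12\big).
\end{align*}

\begin{defn}\label{unitary}
A model is \emph{unitary} if the following hold.
\begin{itemize}
\item[(U0)] $d_a\le1$ for all $a$, and $\sum_a(1-d_a)\le \bar c/3$.
\item[(U1)] $E(s)\ge -c/24$ for all regular $s$.
\item[(U2)] $|\bar q(s)|\le \bar c/6$ for all regular $s$.
\end{itemize}
\end{defn}

These conditions are preserved when two models in disjoint sets of variables are put together.

\begin{rem}\label{physics}
Suppose that a model flows to a unitary superconformal theory whose left $U(1)$ symmetry and R-symmetry are the ones given by the charges.
Then the standard dictionary gives the three conditions as follows.
Condition (U0) is contained in \cite[(2.17)]{BMP}.
Now twist the Ramond sector by the left $U(1)$ rotation through the angle $2\pi s$.
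For regular $s$ no field has a zero mode.
So the free field complex of the right-moving supercharge has a unique state of lowest energy, and this state survives in cohomology.
Its energy is $E(s)$ and its R-charge is $\bar q(s)$; see \cite{KW} and \cite[Section 3.1]{DK} for integral $s$, the free field computation being the same for real $s$.
Condition (U1) says that its left conformal weight is nonnegative.
Condition (U2) is the bound on the charge of a Ramond ground state of the $N=2$ algebra \cite{LVW}.
The function $E$ is also the order at infinity, in the sense of \cite{GSZ}, of the theta quotient giving the elliptic genus.
We do not claim that the three conditions guarantee the existence of a superconformal theory.
\end{rem}

It is convenient to treat the two kinds of charges together. Put
\[M:=n+N,\qquad v:=(q_1,...,q_n,d_1,...,d_N)\in\bR^M,\]
and let $\epsilon_j=1$ for $j\le n$ and $\epsilon_j=-1$ for $j>n$. For $z\in\bR^M$ we define
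\begin{align*}
G(z)&:=12\sum_j\epsilon_jB(z_j), & P(z)&:=12\sum_j\epsilon_j\big(z_j^2-z_j+\tfrac16\big),\\
\Lambda(z)&:=\sum_j\epsilon_j(1-v_j)\fl{z_j}, & \ell(z)&:=\sum_j\epsilon_j(1-v_j)z_j,
\end{align*}
and
\begin{equation}\label{Psi}
\Psi(z):=-\sum_j\epsilon_j(1-v_j)\big(\{z_j\}-\tfrac12\big)=\frac{\bar c}{6}+\Lambda(z)-\ell(z).
\end{equation}
The functions $G$ and $\Psi$ are $\bZ^M$-periodic, and
\begin{equation}\label{wall}
G(z)=P(z)-24\sum_j\epsilon_j\operatorname{dist}(z_j,[0,1])\quad\mbox{for } z\in[-1,2]^M.
\end{equation}
Equation (\ref{norm}) says that $\ell(v)=0$, and it gives $P(v/2)=c$.
We have $E(s)=-G(sv)/24$ and $\bar q(s)=\Psi(sv)=\bar c/6+\Lambda(sv)$.
In particular $\bar q$ is locally constant on the regular numbers, and it is an odd function.
Therefore (U1) and (U2) are equivalent, respectively, to
\begin{equation}\label{U}
G(sv)\le c\ \mbox{ for all } s\in\bR,\qquad \Lambda(sv)\le0\ \mbox{ for all regular } s.
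\end{equation}
It is enough to check either inequality on a dense set of $s$.

For $S\subseteq\{1,...,n\}$, let $\langle S\rangle$ be the set of nonnegative integral combinations of the $q_i$ with $i\in S$.
The following condition is well known (cf. \cite{FH}).

\begin{prop}\label{H}
The charges of a model satisfy:
\begin{itemize}
\item[(H)] for every $S\subseteq\{1,...,n\}$, there are at least $|S|$ indices $a$ with $d_a\in\langle S\rangle$.
\end{itemize}
More precisely, at least $|S|$ of the $J_a$ contain a monomial in the variables $x_i$, $i\in S$, alone.
In particular $N\ge n$, and for every $i$ there is an $a$ with $d_a=kq_i$ for an integer $k\ge2$.
\end{prop}
\begin{proof}
On the coordinate subspace $\bC^S$ the $J_a$ vanish simultaneously only at the origin.
By Krull's height theorem, at least $|S|$ of their restrictions are nonzero.
The last sentence follows by taking $S=\{1,...,n\}$ and $S=\{i\}$.
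\end{proof}

\section{\bf A bound for $n+N$ and some examples}
We first bound the number of fields and remove coincidences between weights and degrees.
Then we test Definition \ref{unitary} on several classes of models.

\begin{prop}\label{fields}
A unitary model satisfies $q_i\le\frac12$ for all $i$, $n\le 4\bar c/3$ and $n+N\le 8c/3$.
\end{prop}
\begin{proof}
The first inequality follows from Proposition \ref{H} and $d_a\le1$. By (U0),
\[\frac n2\le\sum_i(1-q_i)=\frac{\bar c}{3}+\sum_a(1-d_a)\le\frac{2\bar c}{3}.\]
Since $N\ge n$, we have $\bar c\le c$. Hence $n+N=2n+c-\bar c\le c+5\bar c/3\le 8c/3$.
\end{proof}

We call a list of charges \emph{reduced} if $q_i\ne d_a$ for all $i,a$.
The \emph{reduction} of a list is obtained by deleting pairs $q_i=d_a$, one pair at a time, until none is left.

\begin{lem}\label{reduction}
Let $v'$ be the reduction of the charges $v$ of a unitary model in $n$ variables.
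\begin{enumerate}
\item The list $v'$ contains the least weight $q_i$. It has the same central charges as $v$, and it satisfies (\ref{norm}), (\ref{U}) and {\rm (H)}.
\item If $v'$ is rational with denominator $D$, then $v$ is rational with denominator at most $D^{n+1}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $q_{\min}$ be the least weight. Every $d_a$ is at least $2q_{\min}$, so $q_{\min}$ is not deleted.
A pair $q_i=d_a$ cancels in (\ref{norm}) and contributes nothing to $c$, $\bar c$, $G(sv)$ or $\Lambda(sv)$.
It remains to see that deleting such a pair preserves (H).
Let $S$ be a set not containing $i$. If $d_a\notin\langle S\rangle$, the count for $S$ does not change.
If $d_a\in\langle S\rangle$, then $\langle S\rangle=\langle S\cup\{i\}\rangle$ contained at least $|S|+1$ of the degrees before the deletion.

(2) We show by descending induction on the value of $q_i$ that $k_iq_i$ is an entry of $v'$ for some positive integer $k_i$.
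Take $d_a=kq_i$ with $k\ge2$. Either $d_a$ is an entry of $v'$, or it equals a weight larger than $q_i$, to which the induction applies.
By (1) we have $q_{\min}\ge1/D$, and all charges are at most $1$. So $k_i\le D$, and $Dk_1\cdots k_n$ is a common denominator for $v$.
\end{proof}

\begin{lem}\label{twice}
If a reduced list satisfies {\rm (H)}, then for every $S\subseteq\{1,...,n\}$,
\[\sum_{a:\ d_a\in\langle S\rangle}d_a\ \ge\ 2\sum_{i\in S}q_i.\]
\end{lem}
\begin{proof}
For $\tau>0$ put $S_\tau:=\{i\in S\mid q_i\ge\tau\}$.
At least $|S_\tau|$ of the degrees lie in $\langle S_\tau\rangle$.
Since the list is reduced, each of them is a sum of two or more weights from $S_\tau$, and so is at least $2\tau$. Thus
\[\#\{a\mid d_a\in\langle S\rangle,\ d_a/2\ge\tau\}\ \ge\ \#\{i\in S\mid q_i\ge\tau\}.\]
Integrating over $\tau>0$ gives the lemma.
\end{proof}

\begin{prop}\label{22}
Let $W\in\fm^3$ be homogeneous of degree $1$ for positive weights $q_1,...,q_n$, with an isolated critical point.
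Then the model $J_i=\partial W/\partial x_i$ is unitary.
\end{prop}
\begin{proof}
Here $d_i=1-q_i$, so (\ref{norm}) holds and $c=\bar c=3\sum(1-2q_i)$.
By Proposition \ref{H}, $q_i<\frac12$ for all $i$. We first prove:
\begin{itemize}
\item[$(*)$] if $\beta\in\bR^n$ and $m\cdot\beta\ge0$ for every monomial $x^m$ of $W$, then $\sum\beta_i\ge0$.
\end{itemize}
Let $\tau>0$ and $S:=\{i\mid \beta_i\le-\tau\}$.
For at least $|S|$ indices $j$, the polynomial $W$ contains the product of $x_j$ and a nonconstant monomial in the variables from $S$.
For these $j$ we have $\beta_j\ge\tau$.
Hence $\#\{j\mid\beta_j\ge\tau\}\ge\#\{i\mid\beta_i\le-\tau\}$, and $(*)$ follows by integration.

Let $s\notin\bZ$ be regular. Put $\sigma:=\{s\}$, $\theta_i:=\{sq_i\}$ and $I:=\{i\mid\theta_i>\sigma\}$.
Then $\{sd_i\}$ equals $\sigma-\theta_i+1$ for $i\in I$, and $\sigma-\theta_i$ otherwise.
For every monomial $x^m$ of $W$, the number $m\cdot\theta-\sigma$ is a nonnegative integer.

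Put $u_i:=(1-\theta_i)/(1-\sigma)$ for $i\in I$, and $u_i:=\theta_i/\sigma$ otherwise. A direct computation gives
\[G(sv)=12\sigma(1-\sigma)\sum_i(1-2u_i).\]
The number $\sum_{i\notin I}m_i\theta_i-\sum_{i\in I}m_i(1-\theta_i)$ is congruent to $\sigma$ modulo $1$, so it is at least $\sigma$ or at most $\sigma-1$.
In both cases $m\cdot u\ge1=m\cdot q$.
By $(*)$ we get $\sum u_i\ge\sum q_i$, and so $G(sv)\le4\sigma(1-\sigma)c\le c$. This proves (U1).

Put $\beta_i:=\theta_i-\sigma q_i-q_i$ for $i\in I$, and $\beta_i:=\theta_i-\sigma q_i$ otherwise. Then
\[\bar q(s)=\frac{\bar c}{6}-\sum_i\beta_i,\qquad m\cdot\beta=(m\cdot\theta-\sigma)-\sum_{i\in I}m_iq_i.\]
The last sum is at most $1$. If it is nonzero, then $m\cdot\theta>\sigma$, so $m\cdot\theta-\sigma\ge1$.
Thus $m\cdot\beta\ge0$, and $(*)$ gives (U2).
Finally, $s=2$ is regular and $\bar q(2)=\bar c/6-\sum(1-d_i)$. So (U2) implies (U0).
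\end{proof}

\begin{exmp}\label{GP}
The models $(x_1^k+x_2^l,\ x_1x_2)$ with $k,l\ge2$, whose infrared limits are described by Gadde and Putrov \cite{GP}, are unitary.
With $h:=kl+2$, we have $v=(l,k,kl,k+l)/h$ and $c=\bar c=3kl/h$, and (U0) is immediate.
Put $\alpha:=ks/h$, $\beta:=ls/h$ and $\omega:=l\alpha=k\beta$. Then
\begin{align*}
-h\Lambda(sv)={}&(\fl\omega-l\fl\alpha)+(\fl\omega-k\fl\beta)\\
&+(h-k-l)(\fl{\alpha+\beta}-\fl\alpha-\fl\beta)\ \ge\ 0.
\end{align*}
Moreover $\varphi(\alpha)+\varphi(\beta)-\varphi(\alpha+\beta)\ge2\|\alpha\|\|\beta\|\ge2\|\omega\|^2/(kl)$. Hence
\[\frac{G(sv)}{12}\le\|\omega\|-\frac{h}{kl}\|\omega\|^2\le\frac{kl}{4h}=\frac{c}{12}.\]
\end{exmp}

\begin{exmp}\label{pell}
The equation $X^2-5Y^2=11$ has the infinitely many positive solutions $X+Y\sqrt5=(4+\sqrt5)(9+4\sqrt5)^j$, $j\ge0$. For each of them put
\[k:=X+4,\qquad h:=4(X-Y+3),\qquad D:=h-Y.\]
Then $D+k-1=5h/4$ and $D^2+3k^2-1=5h^2/4$. Therefore
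\[J_1=x_1^D,\qquad J_2=x_2^2-x_1^{2k},\qquad v=(1,k,D,2k)/h\]
is a model with $c=\bar c=15/4$.
Since $X>2Y$, both degrees are less than $1$.
Since $d_1+d_2>5/4$, we have $\sum(1-d_a)<3/4<\bar c/3$.
Adjoining the partial derivatives of $x_3^4+x_4^4+x_5^8$, we obtain infinitely many families with $c=\bar c=9$ for which
\[0<q_i\le\bar c/3,\qquad 0<1-d_a,\qquad \sum_a(1-d_a)\le\bar c/3.\]
So (U0) alone does not imply finiteness.
\end{exmp}

\begin{rem}
One cannot replace $c$ by $\bar c$ in Theorem \ref{main}.
The model $J_1=\cdots=J_N=x_1^2$ has $q_1=\frac{2N-1}{4N-1}$ and $\bar c=\frac{3N}{4N-1}$, and it is unitary by a direct check.
Adjoining $x_2^{h-1}$ with $q_2=1/h$ and $h=8(4N-1)$ gives $\bar c=15/4$ for every $N$.
These models have redundant equations, and hence accidental symmetries.
We do not know whether finiteness holds for theories without accidents when only $\bar c$ is fixed.
\end{rem}

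\section{\bf Finiteness of unitary models}
In this section we prove Theorems \ref{main} and \ref{bound}.
Up to the end of the proof of Proposition \ref{key}, $v\in\bR^M$ is the \emph{reduction} of the charges of a unitary model, and the notations of Section 2 refer to this list.
Thus $0<q_i\le\frac12$, $0<d_a\le1$, and (\ref{norm}), (\ref{U}) and (H) hold.

Fix an integer $L\ge M$. For an integer $R\ge2$, an \emph{$R$-relation} is a vector $m\in\bZ^M$ with $m\cdot v=0$ and $|m_j|\le R$ for all $j$. We put
\begin{align*}
V_R&:=\{z\in\bR^M\mid m\cdot z=0\mbox{ for every $R$-relation } m\},\\
T_R&:=\{i\le n\mid q_i<1/R\},\qquad\qquad \Delta(R):=(2LR)^{2L}.
\end{align*}
Then $V_R$ is a rational subspace containing $v$, and both $V_R$ and $T_R$ decrease as $R$ grows.
We start with a quantitative form of Kronecker's theorem.

\begin{lem}\label{kronecker}
For every $z\in V_R$ there is an $s\in\bR$ with $\sum_j\|sv_j-z_j\|\le LR^{-1/4}$.
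\end{lem}
\begin{proof}
Write
\[\Phi(x):=\prod_{j=1}^M\cos^{2R}(\pi x_j)=\sum_{|m_1|,...,|m_M|\le R}a_me^{2\pi i\,m\cdot x}.\]
All $a_m$ are nonnegative, and $a_0\ge(2R+1)^{-M}\ge e^{-M\sqrt{2R}}$.
Only the $R$-relations contribute to the mean value of $\Phi(sv-z)$ over $s\in\bR$, and they satisfy $m\cdot z=0$.
So this mean value is at least $a_0$.
On the other hand, $\Phi(x)\le\exp(-\pi^2R\sum\|x_j\|^2)$.
If the lemma were false, the Cauchy-Schwarz inequality would give $\sum\|sv_j-z_j\|^2>MR^{-1/2}$ for all $s$.
Then $\Phi(sv-z)\le e^{-\pi^2M\sqrt R}<a_0$ for all $s$, which is impossible.
\end{proof}

Since $V_R$ is rational and $G$ is continuous and periodic, $G$ attains a maximum $\gamma_R$ on $V_R$.
We call a point of $V_R$ with $G=\gamma_R$ a \emph{maximizer}.

\begin{lem}\label{height}
Let $k\in\bZ^M$, $C:=V_R\cap\prod_j[k_j,k_j+1]$ and $\Delta:=\Delta(R)$.
\begin{enumerate}
\item Every maximizer in $C$ is a convex combination of at most $M+1$ maximizers in $C$, each of which is rational with denominator at most $\Delta$.
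In particular, $\gamma_R$ is rational with denominator at most $\Delta^2$.
\item If $C$ contains a point with no integral coordinate, then it contains a point $z$ with $\|z_j\|\ge\frac{1}{(M+1)\Delta}$ for all $j$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The set $Z$ of maximizers in $C$ is compact.
By the theorems of Minkowski and Carath\'eodory, it suffices to bound the denominator of an extreme point $z$ of the convex hull of $Z$.
Such a point lies in $Z$. Consider the affine space
\[F:=\{z'\in V_R\mid z'_j=z_j\mbox{ whenever } z_j\in\bZ\}.\]
It is defined by a system $Az'=f$, where $f$ is an integral vector and $A$ is an integral matrix with independent rows and with entries at most $R$ in absolute value.
A neighborhood of $z$ in $F$ lies in $C$, and there $G(z')=P(z'-k)$.
So $z$ is a critical point of this quadratic function on $F$.
With $\Sigma:=\operatorname{diag}(\epsilon_1,...,\epsilon_M)$, there is therefore a real vector $y$ such that
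\[2\Sigma z+A^{t}y=\Sigma\,(2k+(1,...,1)),\qquad Az=f.\]

We claim that this square system in $(z,y)$ is nonsingular.
Let $(u,y')$ solve the homogeneous system. Then $Au=0$ and $2u^t\Sigma u=-u^tA^ty'=0$.
So the linear and quadratic terms of $G(z+\lambda u)$ vanish, and $z\pm\lambda u\in Z$ for small $\lambda$.
As $z$ is extreme, $u=0$. Then $y'=0$ as well.
The system is integral, has size at most $2M$, and its matrix has entries at most $R$ in absolute value.
By Cramer's rule, $z$ has denominator at most $(2M)!\,R^{2M}\le\Delta$.
Finally, if $z$ has denominator $D$, then $D^2G(z)\in\bZ$.

(2) By Cramer's rule again, each vertex of the polytope $C$ has denominator at most $\Delta$.
By assumption $C$ has nonempty interior in $V_R$, so we can choose $\dim V_R+1\le M+1$ vertices which span $V_R$ affinely.
Each of the functions $z_j-k_j$ and $k_j+1-z_j$ is nonnegative on $C$ and is not identically zero on $V_R$.
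It is therefore at least $1/\Delta$ at one of the chosen vertices. Their barycenter has the required property.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{key}
Let $R\ge2$ and $R'$ be integers, and put $\Delta:=\Delta(R)$ and $\eta:=L(R')^{-1/4}$. Suppose that
\[R'\ge(4L^2\Delta)^4,\qquad V_R=V_{R'},\qquad T_R=T_{R'}.\]
Then $c\le\gamma_R\le c+12\eta$. If $\gamma_R=c$, then $v$ is rational with denominator at most $\Delta$.
\end{prop}
\begin{proof}
Put $V:=V_R$, $T:=T_R$ and $p:=v/2$. Note that
\begin{equation}\label{eta}
\eta\le\frac1{4L\Delta}<\frac{1}{(M+1)\Delta}<\frac12.
\end{equation}
The point $p$ lies in $V\cap(0,1)^M$, and $G(p)=P(p)=c$. Hence $c\le\gamma_R$.
Apply Lemma \ref{kronecker}, with $R'$ in place of $R$, to a maximizer.
Since $B$ is $1$-Lipschitz, (\ref{U}) gives $\gamma_R\le c+12\eta$.

From now on assume that $\gamma_R=c$. Then
\begin{equation}\label{max}
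G(z)\le c\quad\mbox{for all } z\in V,
\end{equation}
and $p$ is a maximizer.
Write $p$ as a convex combination as in Lemma \ref{height}(1), with $k=0$.
One of the points, say $p'\in[0,1]^M$, has coefficient at least $1/(M+1)$.
For $i\in T=T_{R'}$ we obtain
\[0\le p_i'\le(M+1)p_i<\frac{M+1}{R'}<\frac1\Delta,\]
so $p'_i=0$.
If $p=p'$, then $v=2p'$ has denominator at most $\Delta$ and we are done.
We assume that $u:=p-p'\ne0$ and derive a contradiction. We have
\begin{equation}\label{positive}
u_i>0\quad\mbox{for all } i\in T.
\end{equation}

On the cube $[0,1]^M$ the function $G$ equals $P$.
So every maximizer in the open cube is a critical point of $P|_V$.
The polynomial $P(p+\lambda u)$ in $\lambda$ has degree at most two, has derivative zero at $\lambda=0$, and takes the value $c$ at $\lambda=0$ and at $\lambda=-1$. Hence
\begin{equation}\label{line}
P(p+\lambda u)=c\quad\mbox{for all }\lambda\in\bR.
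\end{equation}
Let $w=p+\lambda_0u$, with $\lambda_0>0$, be the point at which the ray from $p$ in the direction $u$ meets the boundary of the cube.
All points of the segment $[p,w)$ are maximizers in the open cube.
By continuity, $w$ is also a critical point of $P|_V$.

\begin{claim}\label{cell}
If $z\in V$ has no integral coordinate, then $\Lambda(z)<\frac12$.
\end{claim}
\begin{proof}
The differential of $P$ at $p$ is $-12\ell$, so $\ell$ vanishes on $V$.
The value $\Lambda(z)$ depends only on the integers $\fl{z_j}$.
By Lemma \ref{height}(2) and (\ref{eta}), we may therefore assume that $\|z_j\|>\eta$ for all $j$.
By Lemma \ref{kronecker}, there are $s\in\bR$ and $e\in\bR^M$ with $sv\equiv z+e$ modulo $\bZ^M$ and $\sum|e_j|\le\eta$.
Then $s$ is regular and $\{sv_j\}=\{z_j\}+e_j$ for all $j$.
Since $0\le1-v_j\le1$, we get from (\ref{Psi}) and (\ref{U}) that
\[\frac{\bar c}6+\Lambda(z)=\Psi(z)\le\Psi(sv)+\eta\le\frac{\bar c}6+\eta.\]
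The claim follows from (\ref{eta}).
\end{proof}

\begin{claim}\label{one}
No coordinate of $w$ equals $1$.
\end{claim}
\begin{proof}
Suppose that $K:=\{j\mid w_j=1\}$ is not empty.
Let $t$ be the largest of the numbers $p_j$ with $j\in K$, and put $K_0:=\{j\in K\mid p_j=t\}$.
Choose $t'<t$ such that $p_j<t'$ for all $j\in K-K_0$. For small $\theta>0$, consider
\[z:=w+\theta(p-t'w)\in V.\]
If $w_j=0$, then $z_j=\theta p_j$. If $w_j=1$, then $z_j=1+\theta(p_j-t')$.
Thus $1<z_j<2$ for $j\in K_0$, and $0<z_j<1$ for all other $j$.
Since $v$ is reduced, the sign $\epsilon_j$ is the same for all $j\in K_0$.

If this sign is $1$, then $\Lambda(z)=\sum_{i\in K_0}(1-q_i)\ge\frac12$, contrary to Claim \ref{cell}.
Suppose that it is $-1$. As $w$ is a critical point of $P|_V$, we have $P(z)=c+O(\theta^2)$. Then (\ref{wall}) gives
\[G(z)=c+24|K_0|(t-t')\theta+O(\theta^2)>c\]
for small $\theta$, contrary to (\ref{max}).
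\end{proof}

By Claim \ref{one}, at least one of the sets
\[S:=\{i\le n\mid w_i=0\},\qquad S':=\{a\le N\mid w_{n+a}=0\}\]
is nonempty.
For $i\in S$ we have $u_i<0$, so $i\notin T$ by (\ref{positive}). That is, $q_i\ge1/R$.
Suppose that $d_a\in\langle S\rangle$, say $d_a=\sum_{i\in S}k_iq_i$.
Since $d_a\le1$, every $k_i$ is at most $R$, so this equation is an $R$-relation.
It therefore holds on $V$, and $w_{n+a}=\sum_{i\in S}k_iw_i=0$.
Thus $S'$ contains every $a$ with $d_a\in\langle S\rangle$, and Lemma \ref{twice} gives $\sum_{a\in S'}d_a\ge2\sum_{i\in S}q_i$.
As $S$ and $S'$ are not both empty, it follows that
\[\sum_{a\in S'}d_a>\sum_{i\in S}q_i.\]

Now continue along the ray to $z:=w+\theta(w-p)\in V$, with $\theta>0$ small.
If $w_j=0$, then $z_j=-\theta v_j/2$. All other coordinates of $z$ lie in $(0,1)$ by Claim \ref{one}.
From (\ref{wall}) and (\ref{line}) we obtain
\[G(z)=c+12\theta\Big(\sum_{a\in S'}d_a-\sum_{i\in S}q_i\Big)>c.\]
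This contradicts (\ref{max}), and the proposition is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{fields}, every unitary model has $c\ge3/4$.
Fix a real number $c_0>0$ and put $L:=\lceil3c_0\rceil+3$.
For $X\ge1$, let $c_0+g(X)$ be the least rational number which is greater than $c_0$ and has denominator at most $X$.
Then $0<g(X)\le1$, and $g$ is nonincreasing.
Choose integers $2\le R_0<R_1<\cdots<R_{2L}$, depending only on $c_0$, such that with $\Delta_k:=\Delta(R_k)$ we have
\begin{equation}\label{sequence}
R_{k+1}^{1/4}\ge\max\Big\{4L^2\Delta_k,\ \frac{24L}{g(\Delta_k^2)}\Big\}\quad\mbox{for } 0\le k<2L.
\end{equation}
Put $\rho:=\frac12g(\Delta_{2L-1}^2)$.

Consider a unitary model with $c_0\le c<c_0+\rho$.
It has at most $L$ charges by Proposition \ref{fields}. Let $v$ be their reduction.
The integer $\dim V_{R_k}+|T_{R_k}|$ lies between $1$ and $2L$ and does not increase with $k$.
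Hence there is a $k<2L$ with $V_{R_k}=V_{R_{k+1}}$ and $T_{R_k}=T_{R_{k+1}}$.
By (\ref{sequence}), Proposition \ref{key} applies to $R=R_k$ and $R'=R_{k+1}$, and gives
\[c_0\le c\le\gamma_{R_k}\le c+\tfrac12g(\Delta_k^2)<c_0+g(\Delta_k^2).\]
By Lemma \ref{height}(1), $\gamma_{R_k}$ is rational with denominator at most $\Delta_k^2$.
The definition of $g$ now forces $c_0=c=\gamma_{R_k}$.
So $v$ has denominator at most $\Delta_k$ by Proposition \ref{key}.
By Lemma \ref{reduction}(2), the original charges are rational with denominator at most $\Delta_{2L-1}^L$.

There are only finitely many lists of at most $L$ numbers in $(0,1]$ with such a denominator.
This proves the finiteness for $c=c_0$, and shows that only rational values of $c$ occur.
We have also shown that no value of $c$ lies in $(c_0,c_0+\rho)$.
Since $c_0>0$ was arbitrary, there is no strictly decreasing infinite sequence of values.
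\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
Here $g(X)\ge1/(bX)$. Take $R_0:=2bL$ and $R_{k+1}:=R_k^{40L}$.
Then $\Delta_k\le R_k^{4L}$, $4L^2\le R_k^2$ and $24bL\le R_k^3$.
So the right side of (\ref{sequence}) is at most $R_k^{8L+3}\le R_k^{10L}=R_{k+1}^{1/4}$, and the preceding proof applies to this sequence.
We have $\Omega=R_{2L}^{40L}$. Hence
\[\rho\ge\frac{1}{2b\Delta_{2L-1}^2}\ge\frac1{R_{2L}}\ge\frac1\Omega,\qquad \Delta_{2L-1}^L\le R_{2L}^L\le\Omega.\]
The bound for $n+N$ is Proposition \ref{fields}.
\end{proof}

\begin{rem}\label{algorithm}
Theorem \ref{bound} leaves an explicit finite set of rational candidates for the charges.
For each of them, the existence of $J_1,...,J_N$ is decided by elimination theory.
Conditions (U1) and (U2) are finite checks, because $E$ and $\bar q$ are then periodic and piecewise polynomial, with rational coefficients and break points.
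This enumerates the unitary families with given $c$.

For integers $c_0\ge2$ we have $\log\log\Omega=O(c_0\log c_0)$.
In the other direction, let $s_1=3$ and $s_{k+1}=s_k^2-s_k+1$ be the Sylvester numbers.
The polynomial $x_1^{s_1}+\cdots+x_m^{s_m}+x_{m+1}^{s_{m+1}-1}$ has $\sum q_i=\frac12$.
By Proposition \ref{22} it gives a unitary model with $c=3m$, and its charges have denominator $s_{m+1}-1\ge2^{2^m}$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BMP} M. Bertolini, I. V. Melnikov and M. R. Plesser, \emph{Accidents in $(0,2)$ Landau-Ginzburg theories}, JHEP 12 (2014), 157; arXiv:1405.4266.

\bibitem{Borisov} A. Borisov, \emph{On classification of toric singularities}, J. Math. Sci. 94 (1999), 1111--1113.

\bibitem{Chen} J.-J. Chen, \emph{Finiteness of Calabi-Yau quasismooth weighted complete intersections}, Int. Math. Res. Not. IMRN (2015), 3793--3809.

\bibitem{DK} J. Distler and S. Kachru, \emph{$(0,2)$ Landau-Ginzburg theory}, Nucl. Phys. B 413 (1994), 213--243; arXiv:hep-th/9309110.

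\bibitem{FH} J. Friedlander and S. Halperin, \emph{An arithmetic characterization of the rational homotopy groups of certain spaces}, Invent. Math. 53 (1979), 117--133.

\bibitem{GP} A. Gadde and P. Putrov, \emph{Exact solutions of $(0,2)$ Landau-Ginzburg models}, arXiv:1608.07753.

\bibitem{GM} S. M. Gholson and I. V. Melnikov, \emph{Small Landau-Ginzburg theories}, arXiv:1811.06105.

\bibitem{GSZ} V. Gritsenko, N.-P. Skoruppa and D. Zagier, \emph{Theta blocks}, arXiv:1907.00188.

\bibitem{JK} J. M. Johnson and J. Koll\'ar, \emph{Fano hypersurfaces in weighted projective $4$-spaces}, Experiment. Math. 10 (2001), 151--158.

\bibitem{KW} S. Kachru and E. Witten, \emph{Computing the complete massless spectrum of a Landau-Ginzburg orbifold}, Nucl. Phys. B 407 (1993), 637--666; arXiv:hep-th/9307038.

\bibitem{KM} T. Kawai and K. Mohri, \emph{Geometry of $(0,2)$ Landau-Ginzburg orbifolds}, Nucl. Phys. B 425 (1994), 191--216; arXiv:hep-th/9402148.

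\bibitem{KlS} A. Klemm and R. Schimmrigk, \emph{Landau-Ginzburg string vacua}, Nucl. Phys. B 411 (1994), 559--583.

\bibitem{KS} M. Kreuzer and H. Skarke, \emph{On the classification of quasihomogeneous functions}, Comm. Math. Phys. 150 (1992), 137--147; arXiv:hep-th/9202039.

\bibitem{KS2} M. Kreuzer and H. Skarke, \emph{No mirror symmetry in Landau-Ginzburg spectra!}, Nucl. Phys. B 388 (1992), 113--130; arXiv:hep-th/9205004.

\bibitem{Lawrence} J. Lawrence, \emph{Finite unions of closed subgroups of the $n$-dimensional torus}, in: Applied geometry and discrete mathematics, DIMACS Ser. Discrete Math. Theoret. Comput. Sci. 4, Amer. Math. Soc., 1991, 433--441.

\bibitem{LVW} W. Lerche, C. Vafa and N. P. Warner, \emph{Chiral rings in $N=2$ superconformal theories}, Nucl. Phys. B 324 (1989), 427--474.

\end{thebibliography}

\end{document}
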